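\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cAB}{\cA_{\mathsf{Brion}}}
\newcommand{\NCSP}{\mathsf{NCSP}}
\newcommand{\fpf}{\mathsf{FPF}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\vartriangleleft_A}
\newcommand{\tB}{\vartriangleleft_B}
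\newcommand{\step}[1]{\xrightarrow{#1}}

\begin{document}

\title{Brion atoms in types B and C via parentheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamaker and Marberg determined the terms of Brion's formula for the class of every $K$-orbit closure in the flag varieties of types B and C. Their answer sorts the atoms of a signed involution according to a noncrossing matching. We give a short proof of this theorem, including the coefficients and the explicit descriptions of all the sets involved. The matching of an atom is read off by pairing parentheses, and its properties follow from inspecting a single step in the weak order on involutions. No prior classification of atoms is used, not even in type A.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Hamaker and Marberg \cite{HM} about \emph{atoms}, which are defined as follows. A Coxeter system $(W,S)$ with length function $\ell$ has an associative \emph{Demazure product} $\circ$, in which $w\circ s$ is the longer of $w$ and $ws$ for $s\in S$. Let $\I(W)=\{z\in W: z^2=1\}$. For $y,z\in\I(W)$, let $\cA(y,z)$ be the set of shortest elements $w$ with $w^{-1}\circ y\circ w=z$. The atoms of $z$ are the elements of $\cA(z):=\cA(1,z)$.

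\subsection{Motivation}

A symmetric subgroup $K$ of a complex reductive group $G$ has finitely many orbits on the flag variety $G/B$. Brion \cite{Brion} expanded the class of each orbit closure in the Schubert basis:
\begin{equation}\label{brion-eq}
[\overline{\cO}]=\sum_{w\in\cAB(\cO)}2^{d_\cO(w)}[X_w]\in H^*(G/B).
\end{equation}
The set $\cAB(\cO)$ and the exponents are defined by paths in a graph on the orbits, and one would like to know them without exploring this graph.

In type A the sets $\cAB(\cO)$ were found by Can, Joyce, and Wyser \cite{CJW}, and studied further by Hamaker, Marberg, and Pawlowski \cite{HMP} and by Burks and Pawlowski \cite{BP}. Types B and C are the subject of \cite{HM}. Building on these papers, Marberg \cite{Marberg} has since added type D and given a formulation that covers all classical types.

The proof in \cite{HM} starts from the type A classification and an embedding of the signed permutations in $S_{2n}$. It assigns a matching to each atom by means of a \emph{nested descent graph}, and establishes several pattern avoidance properties. It then connects all atoms of an involution by local moves, reproving a theorem of Hu and Zhang \cite{HZ}, and checks that the moves keep the matching noncrossing. Finally it compares this matching with a second one, defined from a reduced word. We work with the second matching from the start, and none of the other steps is then needed.

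\subsection{Outline of results}

Write $[n]=\{1,\dots,n\}$, $[\pm n]=[n]\sqcup-[n]$, and $\bar a=-a$. Let $W_n$ be the group of permutations of $[\pm n]$ that commute with negation. Its simple generators are $t_0=(\bar1,1)$ and $t_i=(i,i+1)(-i,-i-1)$ for $0<i<n$. We identify $w\in W_n$ with the word $w_1\cdots w_n$, where $w_r=w(r)$, and call its entries \emph{letters}. Define moves on words by
\[
\cdots cab\cdots\tA\cdots bca\cdots\qquad\text{for }a<b<c,
\]
\[
\bar b\,\bar a\cdots\tB a\,\bar b\cdots\quad\text{and}\quad
\bar c\,\bar b\,\bar a\cdots\tB\bar c\,a\,\bar b\cdots\qquad\text{for }0<a<b<c,
\]
where the hidden letters do not change. Let $<_A$ be the transitive closure of $\tA$, and $<_B$ that of $\tA$ and $\tB$ together.

For $z\in\I(W_n)$ put $N(z)=\{a\in[\pm n]:z(a)=-a\}$. Let $\NCSP(z)$ be the set of noncrossing perfect matchings of $N(z)$ that are invariant under negation. The following three theorems are those stated in the introduction of \cite{HM}. In the first two, $z\in\I(W_n)$ and $|N(z)|=2m$.

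\begin{theorem}\label{thm1}
The connected components of $(\cA(z)^{-1},<_A)$ are indexed by $\NCSP(z)$, and there are $\binom{m}{\lfloor m/2\rfloor}$ of them. Each is isomorphic to a poset $(\cA(\zeta)^{-1},<_A)$ with $\zeta\in\I(S_n)$.
\end{theorem}

\begin{theorem}\label{thm2}
Under $<_B$, the set $\cA(z)^{-1}$ is a connected graded poset. Its maximal elements are counted by the Catalan number $C_{\lceil m/2\rceil}$.
\end{theorem}

The main theorem concerns the following pairs $(G,K)$, where $p+q=n$:
\begin{itemize}
\item[(BI)] $G=\SO(2n+1,\CC)$ and $K=S(\OO(2p,\CC)\times\OO(2q+1,\CC))$;
\item[(CI)] $G=\Sp(2n,\CC)$ and $K=\GL(n,\CC)$;
\item[(CII)] $G=\Sp(2n,\CC)$ and $K=\Sp(2p,\CC)\times\Sp(2q,\CC)$.
\end{itemize}
Its precise form, with the exponents $d_\cO(w)$, is Theorem~\ref{main-thm}.

\begin{theorem}\label{thm3}
In type CI, and in type BI with $p-q\in\{0,1\}$, each set $\cAB(\cO)^{-1}$ is the union of those components of some $(\cA(z)^{-1},<_A)$ whose matchings satisfy an explicit sign condition. In the remaining cases it is a similar union of explicit intervals of words, contained in some $\cA(y,z)^{-1}$.
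\end{theorem}

The proof rests on three observations about a chain from $1$ to $z$ in the weak order on involutions, whose labels multiply to $w\in\cA(z)^{-1}$.
\begin{enumerate}
\item Points enter $N(\cdot)$ in adjacent pairs, and never pass each other afterwards. Joining each pair gives a matching that is automatically noncrossing.
\item The left endpoints of this matching are the letters of $w$ that lie in $N(z)$. So the matching is obtained from $w$ by pairing parentheses, and does not depend on the chain.
\item We may therefore begin the chain with any descent of $w$. This identifies all descents of $w$, and leaves only one possible $<_A$-minimal word for each matching.
\end{enumerate}

\begin{example}\label{intro-ex}
Let $z=\bar1\,\bar2\,\bar3$. Given $w\in\cA(z)^{-1}$, go through $\bar3,\bar2,\bar1,1,2,3$, opening a parenthesis at each letter of $w$ and closing one at every other number. The three components give
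\[
\{\bar3\,\bar2\,\bar1\}\leftrightarrow\texttt{((()))},\qquad
\{\bar3\,1\,\bar2\}\leftrightarrow\texttt{(()())},\qquad
\{2\,\bar3\,\bar1\tA\bar1\,2\,\bar3\}\leftrightarrow\texttt{()()()}.
\]
For the type CI orbit labeled $({+},{-},{-},{+},{+},{-})$, only the first and third matchings pair opposite signs throughout. These two components make up $\cAB(\cO)^{-1}$, with coefficients $1$ and $2$ respectively.
\end{example}

Several ingredients are taken from earlier work. The move $\tA$ and the extremal words in type A come from \cite{HMP}. Their signed versions, the matching attached to a reduced word, and the use of that matching to lift chains to paths of orbits come from \cite[\S\S5, 7, 8]{HM}. Induction along the weak order and the pairing of opposite signs already appear in \cite{CJW}, and a type-independent description of the matchings through reduced words is announced in \cite[\S1]{Marberg}. Our contribution is to derive the whole classification from the three observations above. For this we assume only standard facts about Coxeter groups and the known description of the weak order graph on orbits.

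Section~\ref{prelim-sect} fixes notation. Theorem~\ref{thm1} is proved in Section~\ref{shape-sect}, and the main theorem in Sections~\ref{rel-sect} and~\ref{geom-sect}. Section~\ref{order-sect}, on which nothing earlier depends, recovers the nested descents of \cite{HM} and proves Theorem~\ref{thm2}.

\section{Preliminaries}\label{prelim-sect}

\subsection{Demazure products}

We use the following standard facts \cite{RS,H1,H2}. Let $y\in\I(W)$ and $s\in S$. If $\ell(ys)<\ell(y)$ then $s\circ y\circ s=y$. Otherwise $z=s\circ y\circ s$ is $ys$ when $s$ commutes with $y$, and $sys$ when it does not; we then call $y\step{s}z$ a \emph{step}. Whenever $z\in\I(W)$ has $\ell(zs)<\ell(z)$, there is a unique step $y\step{s}z$. Finally, there is a function $\hat\ell$ on $\I(W)$ that increases by one along every step.

A \emph{chain} is a sequence of steps $y\step{s_1}\cdots\step{s_l}z$, and its \emph{product} is $s_l\cdots s_1$.

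\begin{lemma}\label{chain-lem}
The words $s_l\cdots s_1$ arising from chains from $y$ to $z$ are exactly the reduced words of the elements of $\cA(y,z)^{-1}$. Hence, for any $g\in\cA(y)^{-1}$,
\begin{equation}\label{concat-eq}
v\in\cA(y,z)^{-1}\quad\Longleftrightarrow\quad vg\in\cA(z)^{-1}\ \text{ and }\ \ell(vg)=\ell(v)+\ell(g).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $v\circ y\circ v^{-1}=z$, and apply a reduced word for $v$ to $y$ one generator at a time. Each generator makes a step or does nothing. So a chain from $y$ to $z$ exists, and $\ell(v)\ge\hat\ell(z)-\hat\ell(y)$, with equality exactly when every generator makes a step. Conversely, a chain has $\hat\ell(z)-\hat\ell(y)$ labels and their Demazure product is such a $v$, so they form a reduced word. For \eqref{concat-eq}, join or split chains at $y$.
\end{proof}

\subsection{Signed permutations}

An \emph{inversion} of $w\in W_n$ is a pair $a<b$ in $[\pm n]$ with $w(a)>w(b)$. One has $\ell(u)=\ell(ug^{-1})+\ell(g)$ if and only if every inversion of $g$ is an inversion of $u$ \cite[\S\S3.1, 8.1]{BB}. A \emph{descent} of a word is a factor $ba$, that is, two consecutive letters, with $b>a$. Subwords need not be consecutive. Let $\ell_0(w)$ be the number of negative letters of $w$. Note that the word $sw$ is obtained by applying $s$ to each letter of $w$.

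The \emph{pair} $(i,j)$ of a simple generator $s$ is $(\bar1,1)$ if $s=t_0$, and $(i,i+1)$ if $s=t_i$ with $i>0$. The only inversions of $s$ are $(i,j)$ and $(-j,-i)$, and $\ell(ws)>\ell(w)$ if and only if $w(i)<w(j)$. An involution $y$ commutes with $s$ if and only if it maps $\{i,j\}$ to $\pm\{i,j\}$. So every step $y\step{s}z$ is of one of four kinds:
\begin{itemize}
\item a \emph{slide}: $sy\ne ys$ and $z=sys$;
\item a \emph{merge}: $s=t_i$ with $i>0$, $y$ fixes $i$ and $i+1$, and $z$ exchanges them;
\item a \emph{cap}: $s=t_i$ with $i>0$, $y(i+1)=-i$, and $z$ negates $i$ and $i+1$;
\item a \emph{central cap}: $s=t_0$, $y$ fixes $1$, and $z$ negates $1$.
\end{itemize}
In the last three kinds, $y$ and $z$ agree outside $\{\pm i,\pm j\}$.

\section{Noncrossing shapes}\label{shape-sect}

A \emph{diagram} is a pair $(z,M)$ with $z\in\I(W_n)$ and $M\in\NCSP(z)$. We call the blocks of $M$ \emph{arcs}, and call an arc $\{\pm a\}$ \emph{trivial}. Both ends of a nontrivial arc lie on the same side of $0$, since otherwise it would cross its mirror image.

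Let $y\step{s}z$ be a step with pair $(i,j)$, and let $L\in\NCSP(y)$. As $y(i)<y(j)$, the points $i$ and $j$ are not both in $N(y)$. Therefore \emph{$s$ is increasing on $N(y)$}. Put
\[
M=\begin{cases}sL&\text{for a slide or a merge},\\
L\cup\{\{i,j\},\{-j,-i\}\}&\text{for a cap or a central cap}.\end{cases}
\]
New arcs join neighbors in $[\pm n]$, so $M\in\NCSP(z)$. We write $(y,L)\step{s}(z,M)$. In this way a chain starting at $y$ lifts uniquely to a chain of diagrams starting at $(y,L)$.

\begin{lemma}\label{reach-lem}
Every diagram $(z,M)$ is the end of a chain starting at $(1,\varnothing)$.
\end{lemma}

\begin{proof}
Assume $z\ne1$. We claim that some generator $s$ has a pair $(i,j)$ with $z(i)>z(j)$ and with either $\{i,j\}\in M$ or $\{i,j\}\not\subseteq N(z)$. If $M=\varnothing$, any $s$ with $\ell(zs)<\ell(z)$ will do. Otherwise choose an arc $\{a<b\}$ with no point of $N(z)$ between its ends. Since $z(a)>z(b)$, there are neighbors $i<j$ in $[\pm n]$ with $a\le i<j\le b$ and $z(i)>z(j)$. Either $(i,j)$ or $(-j,-i)$ is the required pair.

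Consider the step $y\step{s}z$. If $\{i,j\}\in M$, it is a cap or a central cap, and we form $L$ by removing $\pm\{i,j\}$ from $M$. Otherwise it is a slide or a merge, and we let $L=sM$. In both cases $(y,L)$ is a diagram with $(y,L)\step{s}(z,M)$, and we conclude by induction on $\ell(z)$.
\end{proof}

\begin{definition}\label{syl-def}
The \emph{syllables} of a diagram $(z,M)$ are the following words of one or two letters:
\[
\begin{array}{ll@{\qquad\qquad}ll}
a&\text{for }0<a=z(a),&ba&\text{for }|a|<b=z(a),\\[2pt]
\bar a&\text{for }\{\pm a\}\in M,\ 0<a,&a\,\bar b&\text{for }\{a,b\}\in M,\ 0<a<b.
\end{array}
\]
Let $0_B(z,M)$ be the concatenation of the syllables in increasing order of their last letters, and $1_B(z,M)$ the concatenation in increasing order of their first letters.
\end{definition}

Each element of $[n]$ occurs, up to sign, in exactly one syllable. A two-letter syllable is decreasing and begins with a positive letter. The next lemma is the main computation of the paper.

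\begin{lemma}\label{key-lem}
Suppose $(y,L)\step{s}(z,M)$. Applying $s$ letter by letter turns the syllables of $(y,L)$ into those of $(z,M)$, except that a merge by $t_i$ replaces the two syllables $i$ and $i+1$ by the single syllable $(i+1)\,i$.
\end{lemma}

\begin{proof}
In a slide $z=sys$ and $M=sL$, so we need only see that $s$ preserves the inequalities in Definition~\ref{syl-def}. It can spoil $0<a$ only if $s=t_0$ and $a=1$, where $y(1)=\pm1$. It can spoil $|a|<b$ only if $s=t_{|a|}$ and $b=|a|+1$, where $y$ exchanges $a$ and $b$ or negates both. In all these cases $s$ commutes with $y$, so the step is not a slide.

The other steps affect only the syllables involving $\pm i$ and $\pm j$. A merge acts as stated, a cap turns $(i+1)\,\bar i$ into $i\,\overline{i+1}$, and a central cap turns $1$ into $\bar1$.
\end{proof}

\begin{proposition}\label{shape-prop}
Let $w$ be the product of a chain from $(1,\varnothing)$ to $(z,M)$.
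\begin{itemize}
\item[(a)] Every syllable of $(z,M)$ is a subword of $w$. Thus the syllables partition the letters of $w$.
\item[(b)] The left endpoints of the arcs of $M$ are the letters of $w$ in $N(z)$. Hence $M$ depends only on $w$, and not on the chain.
\item[(c)] Every descent of $w$ is a syllable.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{key-lem} by induction along the chain. For a merge by $t_i$ following the partial product $v$, note that $i$ and $i+1$ are letters of $v$. Since $\ell(t_iv)>\ell(v)$, they appear in this order, so $(i+1)\,i$ is a subword of $t_iv$.

The syllables with letters in $N(z)$ are those of the form $\bar a$ and $a\,\bar b$. Their letters are the left endpoints of $\{\bar a,a\}$ in the first case, and of $\{a,b\}$ and $\{\bar b,\bar a\}$ in the second. A noncrossing perfect matching is recovered from its left endpoints by pairing parentheses, and $z=w\circ w^{-1}$. This gives (b).

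If $w_r>w_{r+1}$, then $w$ has a reduced word ending in $t_r$. By Lemma~\ref{chain-lem} and (b), we may assume that the chain begins with $t_r$. This first step is a merge, which creates a syllable in positions $r$ and $r+1$. By Lemma~\ref{key-lem}, these positions hold a syllable at every later stage.
\end{proof}

We call $\sh(w):=M$ the \emph{shape} of $w\in\cA(z)^{-1}$, and set $\cW(z,M)=\{w\in\cA(z)^{-1}:\sh(w)=M\}$.

\begin{lemma}\label{sort-lem}
Let $u$ be a final segment of $w\in\cW(z,M)$ whose letters form a union of syllables. If $u$ has no factor $bca$ with $a<b<c$, then $u$ is the concatenation of these syllables in increasing order of last letters. If $u$ has no factor $cab$ with $a<b<c$, the same holds with first letters.
\end{lemma}

\begin{proof}
By Proposition~\ref{shape-prop}(c) the descents of $u$ are disjoint. Cut $u$ into pieces, each a descent or a single letter, so that $u$ ascends across every cut. If a piece $ca$ is preceded by the letter $b$, then $b<c$, and avoiding the first pattern forces $b<a$. So in the first case the last letters of the pieces increase. If a piece $ca$ is followed by $b$, then $a<b$, and avoiding the second pattern forces $c<b$. So in the second case the first letters increase.

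In both cases the one-letter pieces increase from left to right, so no two of them form a syllable, by Proposition~\ref{shape-prop}(a). The pieces are therefore exactly the syllables.
\end{proof}

\begin{theorem}\label{interval-thm}
For every diagram $(z,M)$, the set $\cW(z,M)$ is closed under $\tA$ in both directions, and
\[
\cW(z,M)=\{w: 0_B(z,M)\le_A w\}=\{w: w\le_A 1_B(z,M)\}.
\]
\end{theorem}

\begin{proof}
If $v\tA w$, then $v=u\,t_{r+1}t_r$ and $w=u\,t_rt_{r+1}$ with lengths adding, where $u=\cdots abc\cdots$. Both $t_{r+1}t_r$ and $t_rt_{r+1}$ are products of chains from $1$ to $t_rt_{r+1}t_r$. By \eqref{concat-eq}, $v\in\cA(z)^{-1}$ if and only if $w\in\cA(z)^{-1}$. The two words have the same letters, and hence the same shape.

The set $\cW(z,M)$ is nonempty by Lemma~\ref{reach-lem}. Each move lowers a word lexicographically, so $<_A$ is a partial order. By Lemma~\ref{sort-lem}, every minimal element of $\cW(z,M)$ equals $0_B(z,M)$, and every maximal element equals $1_B(z,M)$.
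\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The components are the sets $\cW(z,M)$. A matching $M\in\NCSP(z)$ is determined by the left half of its parenthesis word, which is an arbitrary ballot sequence of length $m$. There are $\binom{m}{\lfloor m/2\rfloor}$ of these.

Relabel the letters of $0_B(z,M)$ by $1,\dots,n$, preserving their order. The syllables become the cycles of an involution $\zeta$ in the parabolic subgroup $S_n\subseteq W_n$, and $0_B(z,M)$ becomes $0_B(\zeta,\varnothing)$. Relabeling respects $\tA$, so it maps $\cW(z,M)$ isomorphically onto $\cW(\zeta,\varnothing)=\cA(\zeta)^{-1}$.
\end{proof}

\section{Relative shapes}\label{rel-sect}

Types BI and CII involve chains that start above $1$. Fix $0\le k\le n$ and define
\[
y_k=\bar1\,\bar2\cdots\bar k\,(k+1)\cdots n,\qquad
g_k=\bar k\cdots\bar2\,\bar1\,(k+1)\cdots n,\qquad
L_k=\{\{\pm1\},\dots,\{\pm k\}\}.
\]
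When $n-k$ is even, also let $f=t_{k+1}t_{k+3}\cdots t_{n-1}$. Then $g_k=0_B(y_k,L_k)$ and $g_kf=0_B(y_kf,L_k)$, and both are involutions. In view of \eqref{concat-eq} we may set
\begin{align*}
\cW_k(z,M)&=\{v\in\cA(y_k,z)^{-1}:\sh(vg_k)=M\},\\
\cW_k^\fpf(z,M)&=\{v\in\cA(y_kf,z)^{-1}:\sh(vg_kf)=M\}.
\end{align*}
These sets consist of the products of the chains to $(z,M)$ from $(y_k,L_k)$ and from $(y_kf,L_k)$, respectively. In particular $\cW_0(z,M)=\cW(z,M)$.

Suppose $M$ has at least $k$ trivial arcs, and let the $k$ outermost be $\{\pm e_1\},\dots,\{\pm e_k\}$ with $0<e_1<\dots<e_k$. Form $0_k(z,M)$ and $1_k(z,M)$ from $0_B(z,M)$ and $1_B(z,M)$ by deleting $\bar e_1,\dots,\bar e_k$ and writing $e_1\cdots e_k$ in front. Let $\le_k$ be the order generated by the moves $\tA$ that avoid the first $k$ positions.

\begin{proposition}\label{rel-prop}
The set $\cW_k(z,M)$ is nonempty if and only if $M$ has at least $k$ trivial arcs. In that case
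\[
\cW_k(z,M)=\{v:0_k(z,M)\le_k v\}=\{v:v\le_k1_k(z,M)\}.
\]
\end{proposition}

\begin{proof}
The inversions of $g_k$ are the pairs $(\bar a,b)$ with $a,b\in[k]$. By \eqref{concat-eq}, the set $U=\cW_k(z,M)g_k$ thus consists of those $u\in\cW(z,M)$ whose first $k$ letters are negative. If $M$ has at least $k$ trivial arcs, then $1_B(z,M)\in U$.

Any $u\in U$ is the product of a chain through $(y_k,L_k)$ whose partial product there is $g_k$. Later steps keep the arcs of $L_k$ trivial and in order, and they create trivial arcs only at $\pm1$. So the arcs of $L_k$ become the $k$ outermost trivial arcs of $M$, and Lemma~\ref{key-lem} gives
\begin{equation}\label{prefix-eq}
u_1\cdots u_k=\bar e_k\cdots\bar e_1.
\end{equation}
Moves in the remaining positions preserve $U$ in both directions. Lemma~\ref{sort-lem}, applied to $u_{k+1}\cdots u_n$, identifies the unique minimal and maximal elements of $U$ under $\le_k$. Multiplying by $g_k$ turns them into $0_k(z,M)$ and $1_k(z,M)$.
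\end{proof}

When $n-k$ is even, let $\le_k^\fpf$ be the order generated by the upward moves $\cdots adbc\cdots\to\cdots bcad\cdots$, where $a<b<c<d$ and the four letters are preceded by $k+2r$ others for some $r\ge0$.

\begin{proposition}\label{fpf-prop}
The set $\cW^\fpf_k(z,M)$ is nonempty if and only if $z$ has no fixed points and $M$ has exactly $k$ trivial arcs. In that case
\[
\cW^\fpf_k(z,M)=\{v:0_k(z,M)f\le^\fpf_k v\}=\{v:v\le^\fpf_k1_k(z,M)f\}.
\]
\end{proposition}

\begin{proof}
Now $U=\cW_k^\fpf(z,M)g_kf$ consists of those $u\in\cW(z,M)$ whose first $k$ letters are negative and which have $u_{k+1}>u_{k+2}$, \dots, $u_{n-1}>u_n$. By \eqref{prefix-eq} and Proposition~\ref{shape-prop}(c), such a word is $\bar e_k\cdots\bar e_1$ followed by two-letter syllables. This forces the conditions on $z$ and $M$. Conversely, when they hold, $1_B(z,M)\in U$.

Consider adjacent two-letter syllables $ba$ and $b'a'$ in $u\in U$. We cannot have both $b>b'$ and $a>a'$. Indeed, $a<b'$ by Proposition~\ref{shape-prop}(c), so the move $bab'a'\tA b'baa'$ would create a descent $aa'$ that is not a syllable. Hence adjacent syllables either increase in both letters, or read $da\,cb$ or $cb\,da$ with $a<b<c<d$. These last two arrangements can be exchanged within $U$, because
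\[
dacb\tA cdab\tA cbda.
\]
If $cb\,da$ never occurs in $u$, then its two-letter syllables are sorted by last letters. If $da\,cb$ never occurs, they are sorted by first letters. Multiplying by $g_kf$ gives the result.
\end{proof}

\section{Cohomology formulas for orbit closures}\label{geom-sect}

\subsection{Brion's formula}

The \emph{weak order graph} \cite{RS,Brion} has the $K$-orbits in $G/B$ as its vertices. Let $\pi_s:G/B\to G/P_s$ be the projection for the minimal parabolic subgroup of type $s$. There is an edge $\cO\step{s}\cO'$ when $\cO'\neq\cO$ is dense in $\pi_s^{-1}(\pi_s(\cO))$, and this edge is \emph{double} if $\pi_s$ has degree two on $\overline\cO$. In \eqref{brion-eq} we have $X_w=\overline{Bw_0wB}/B$, where $w_0$ is the longest element. The set $\cAB(\cO)$ consists of the elements $w=s_1\cdots s_l$ for which there is a path $\cO\step{s_l}\cdots\step{s_1}\cO_{\mathrm{dense}}$ to the dense orbit, and $d_\cO(w)$ is the number of double edges in such a path.

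\subsection{Clans}

We recall the known description of this graph, from \cite{MO,Yam} and \cite[\S\S3.1, 4.1, 4.2]{Wyser}. It is also the geometric input of \cite{HM}.

The orbits $\cO_\gamma$ are indexed by \emph{clans}, which we write as pairs $\gamma=(z,\eps)$. Here $z\in\I(W_n)$, and $\eps$ assigns a sign $\eps_a=\pm1$ to each $a\in N(z)$, and in type BI also to $a=0$. The customary string has these signs, together with equal numbers at the ends of each 2-cycle of the involution $a\mapsto-z(a)$. The conditions on $\gamma$ are listed below, along with an integer $k$ and an involution $y_*$.
\[
\begin{array}{l|l|l|l}
\text{type}&\text{conditions}&k&y_*\\\hline
\text{CI}&\eps_{-a}=-\eps_a&0&y_0=1\\
\text{BI}&\eps_{-a}=\eps_a,\quad\sum_a\eps_a=2p-2q-1&\lfloor|p-q-\frac12|\rfloor&y_k\\
\text{CII}&\eps_{-a}=\eps_a,\quad\sum_a\eps_a=2p-2q,\quad z\text{ has no fixed points}&|p-q|&y_kf
\end{array}
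\]
Exactly one clan has involution $y_*$, and it indexes the dense orbit.

Two clans are joined by an edge $(z,\eps)\step{s}(y,\eps')$ if and only if $y\step{s}z$ is a step, $\eps'_a=\eps_{s(a)}$ for all $a\in N(y)$, and the following hold:
\begin{itemize}
\item[(E1)] If the step is a cap by $t_i$, then $\eps_i\ne\eps_{i+1}$.
\item[(E2)] In type BI, $\eps_0'=\eps_1=-\eps_0$ if the step is a central cap, and $\eps_0'=\eps_0$ otherwise.
\end{itemize}
The double edges are those coming from merges and, in type BI, from central caps. Neither kind of step occurs in type CII, where $y$ has no fixed points.

\subsection{Brion atoms in types BI, CI, and CII}

Fix a clan $\gamma=(z,\eps)$. Let $M\in\NCSP(z)$ have trivial arcs $\{\pm a_1\},\dots,\{\pm a_r\}$, where $0<a_1<\dots<a_r$. Call $M$ \emph{compatible} with $\gamma$ if every nontrivial arc joins opposite signs and, in addition:
\begin{itemize}
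\item in type BI, $r\ge k$ and the signs $\eps_0,\eps_{a_1},\dots,\eps_{a_{r-k}}$ alternate;
\item in type CII, $r=k$.
\end{itemize}

\begin{theorem}\label{main-thm}
Let $\cO=\cO_\gamma$. With $M$ running over the matchings compatible with $\gamma$, and for all $w\in\cAB(\cO)$, we have
\[
\begin{array}{lll}
\text{(CI)}&\cAB(\cO)^{-1}=\bigsqcup_M\cW(z,M),&d_\cO(w)=|\{a\in[n]:z(a)<a\}|-\ell_0(w);\\[4pt]
\text{(BI)}&\cAB(\cO)^{-1}=\bigsqcup_M\cW_k(z,M),&d_\cO(w)=|\{a\in[n]:0<z(a)<a\}|+\ell_0(w);\\[4pt]
\text{(CII)}&\cAB(\cO)^{-1}=\bigsqcup_M\cW^\fpf_k(z,M),&d_\cO(w)=0.
\end{array}
\]
The sets in these unions are the nonempty intervals given by Theorem~\ref{interval-thm} and Propositions~\ref{rel-prop} and~\ref{fpf-prop}.
\end{theorem}

\begin{proof}
A path $\gamma\step{s_l}\cdots\step{s_1}\gamma_{\mathrm{dense}}$ gives a chain $y_*\step{s_1}\cdots\step{s_l}z$, whose product is the inverse of the corresponding element of $\cAB(\cO)$. Take any chain from $y_*$ to $z$, and lift it to a chain from $(y_*,L_k)$ to some $(z,M)$. Then $M$ has at least $k$ trivial arcs, and exactly $k$ in type CII. We must show that the chain comes from a path starting at $\gamma$ if and only if $M$ is compatible.

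Run the chain backwards from $\gamma$. The edge rules force each sign to travel with its point, and so with the end of its arc. Every nontrivial arc is eventually removed by a cap, where (E1) asks that its signs be opposite. The central caps remove all but the $k$ outermost trivial arcs, from the inside out. In type BI, (E2) asks that the sign on each of these differ from the current sign at $0$, which it then replaces. Together these requirements say exactly that $M$ is compatible.

When they are met, every stage is a clan. Indeed, the symmetry and the sum of the signs are preserved, and in type CII no involution in the chain has a fixed point, since $y_*$ has none and steps create none. The last clan has involution $y_*$, so it is the dense one. This proves the formulas for $\cAB(\cO)$.

It remains to count double edges in types CI and BI. By Lemma~\ref{key-lem}, the number of merges is the number of two-letter syllables of $(z,M)$. The number of central caps is the number of syllables $\bar a$, minus $k$. The table gives the contribution of each syllable to $\delta=|\{a\in[n]:z(a)<a\}|$, to $\delta^+=|\{a\in[n]:0<z(a)<a\}|$, and to $\nu=\ell_0(w^{-1}g_k)$.
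\[
\begin{array}{c|ccccc}
&a&ba\ (a>0)&ba\ (a<0)&\bar a&a\,\bar b\\\hline
\delta&0&1&2&1&2\\
\delta^+&0&1&0&0&0\\
\nu&0&0&1&1&1
\end{array}
\]
So there are $\delta-\nu$ merges, and $\delta^++\nu-k$ merges and central caps together. Finally, \eqref{prefix-eq} gives $\nu=\ell_0(w^{-1})+k=\ell_0(w)+k$.
\end{proof}

In type BI we have $k=0$ exactly when $p-q\in\{0,1\}$, so Theorem~\ref{thm3} follows. We also recover the cases of equality recorded in \cite[\S8]{HM}.

\begin{corollary}
One always has $\cAB(\cO_\gamma)\subseteq\cA(y_*,z)$. In type CI, equality holds if and only if the signs of $\gamma$ alternate. It holds in type BI if the signs, including $\eps_0$, alternate (so that $y_*=1$), and in type CII if the signs at the positive points alternate.
\end{corollary}

\begin{proof}
An even number of points of $N(z)$ lie between the ends of any arc, and between consecutive terms of $0,a_1,\dots,a_r$. So alternation makes every matching with the required number of trivial arcs compatible. Conversely, in type CI, two consecutive points of $N(z)$ with equal signs lie on the same side of $0$. Joining them, joining their negatives, and making all other arcs trivial gives an incompatible $M$, and $\cW(z,M)\neq\varnothing$.
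\end{proof}

\section{Nested descents and partial orders}\label{order-sect}

Proposition~\ref{shape-prop}(c) extends to subwords.

\begin{lemma}\label{del-lem}
Let $w'$ be a subword of $w\in\cW(z,M)$ whose letters form a union of syllables. Then every descent of $w'$ is a syllable.
\end{lemma}

\begin{proof}
Let $P\subseteq[n]$ be the set of positions of $w'$, and take a chain from $(1,\varnothing)$ with product $w$. At a stage with partial product $v$ and diagram $(y,L)$, the letters $v(P)$ form a union of syllables by Lemma~\ref{key-lem}. We may therefore restrict $(y,L)$ to $Q=v(P)\sqcup-v(P)$. Restrict $v$ to $P\sqcup-P$ as well, and identify both sets with $[\pm|P|]$ in increasing order.

A step whose pair $(i,j)$ lies in $Q$ restricts to a step of the same kind. For any other step, $s$ is increasing on $Q$ and the restrictions do not change. This is clear for a slide. In the other kinds, $\{\pm i,\pm j\}$ consists of the letters of a single new syllable and their negatives, so it is disjoint from $Q$. Thus $w'$, relabeled, is the product of a chain in $W_{|P|}$ with the corresponding syllables, and Proposition~\ref{shape-prop}(c) applies.
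\end{proof}

Consequently, deleting descents from $w$ one at a time, until an increasing word is left, removes exactly the two-letter syllables. These are the \emph{nested descents} of \cite{HM}. The shape is defined there by drawing $\pm\{a,b\}$ for each deleted $a\,\bar b$ with $0<a<b$, and $\{\pm a\}$ for each surviving negative letter $\bar a$. It therefore agrees with ours, and the sets $\cA(z,M)$, $\cA_k(z,M)$, and $\cA_k^\fpf(z,M)$ of \cite{HM} are the inverses of $\cW(z,M)$, $\cW_k(z,M)$, and $\cW_k^\fpf(z,M)$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $v\tB w$, then $v=ug$ and $w=ug'$ with lengths adding, where $u$ begins with $ab$ or $abc$ and $(g,g')$ is $(\bar2\,\bar1,\ 1\,\bar2)$ or $(\bar3\,\bar2\,\bar1,\ \bar3\,1\,\bar2)$. By Theorem~\ref{interval-thm}, $g$ and $g'$ both lie in $\cA(y_2)^{-1}$ or both in $\cA(y_3)^{-1}$. So $\tB$ preserves $\cA(z)^{-1}$, by \eqref{concat-eq}.

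Suppose $\{\pm b\}$ and $\{\pm a\}$ are the $r$th and $(r+1)$st trivial arcs of $M$, counted from the outside. Let $J_rM\in\NCSP(z)$ be the result of replacing them by $\pm\{a,b\}$. By \eqref{prefix-eq} and Proposition~\ref{shape-prop}(b), the two moves $\tB$ change a shape by $J_1$ and $J_2$, respectively.

\emph{Connectedness.} The word $1_B(z,M)$ begins with all the syllables $\bar a$, in increasing order. So for $r\le2$ the shapes $M$ and $J_rM$ occur in the same component. The identity $J_1J_r=J_{r-2}J_1$ extends this to all $r$ by induction. If $M$ has a nontrivial arc, then splitting an outermost one exhibits $M$ as $J_rM'$, where $M'$ has more trivial arcs. Hence every shape is connected to the one with only trivial arcs.

\emph{Grading.} Say that a letter $x$ is \emph{covered} by a syllable $ca$ if $a<x<c$. Such a letter never stands between $c$ and $a$ in $w$, since otherwise the subword formed by $ca$ and the syllable of $x$ would have a descent $cx$ or $xa$, contrary to Lemma~\ref{del-lem}. Consider the pairs consisting of a syllable and a letter that it covers. Let $\alpha(w)$ count those where the syllable comes from an arc and the letter is to its left. Let $\beta(w)$ count those where the syllable does not come from an arc and the letter is to its right. We claim that each move raises $\alpha-\beta-\ell_0$ by one, so that this is a rank function up to an additive constant.

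A move $cab\tA bca$ takes $b$ from the right of the syllable $ca$ to its left, and no other letter changes sides. A move $\tB$ lowers $\ell_0$ by one. It does not affect $\beta$, as the letters involved precede all other two-letter syllables. The new syllable $a\,\bar b$ covers nothing on its left. Any other syllable $a'\,\overline{b'}$ from an arc covers $\bar a$ when $a<b'$, and covers $a$ when $a<a'$. These conditions agree because $\{\pm a\}$ does not cross $\{a',b'\}$. So $\alpha$ is also unchanged.

\emph{Maximal elements.} These are the words $1_B(z,M)$ that admit no move $\tB$, which means that $M$ has at most one trivial arc. Keep the positive points of such an $M$ and, if $m$ is odd, the negative end of its trivial arc. This gives an arbitrary noncrossing perfect matching of $2\lceil m/2\rceil$ points, and there are $C_{\lceil m/2\rceil}$ of these.
\end{proof}

\end{document}
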